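\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Coefficient norms and the sup-norm: an elementary proof]
{Coefficient norms and the sup-norm of homogeneous polynomials:
an elementary proof of the Galicer--Mansilla--Muro estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $A^m_{p,r}(n)$ the largest possible $\ell_r$-norm of the coefficients of an $m$-homogeneous polynomial bounded by one on the unit ball of $\ell_p^n$. Galicer, Mansilla and Muro described its growth in $n$ on six regions of parameters. We give a short self-contained proof of their theorem. All the upper bounds come from one inequality, proved by ordering the variables according to the mass of the coefficients they carry. The Bohnenblust--Hille and Hardy--Littlewood inequalities are special cases of it and are not assumed. The lower bounds need only two explicit polynomials and two union bounds, with no chaining and no existence theorem for designs.
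\end{abstract}

\maketitle

\section{Introduction}

For $1\le p\le\infty$, let $B_{\ell_p^n}$ be the closed unit ball of $\C^n$ in the $p$-norm, and let $p'$ be defined by $\frac1p+\frac1{p'}=1$. An $m$-homogeneous polynomial $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$ can be measured by its values or by its coefficients:
\[
\|P\|_p:=\sup_{z\in B_{\ell_p^n}}|P(z)|,\qquad
|P|_r:=\Big(\sum_{|\alpha|=m}|a_\alpha|^r\Big)^{1/r},
\]
with the usual convention for $r=\infty$. For some pairs $(p,r)$ the first quantity controls the second in every dimension. This is the content of the following classical result \cite{BH,HL,PP,DS}.

\begin{theorem}[Bohnenblust--Hille and Hardy--Littlewood inequalities]\label{classical}
Let $\frac1r=1-\frac mp$ if $m\le p\le 2m$, and $\frac1r=\frac{m+1}{2m}-\frac1p$ if $2m\le p\le\infty$. Then $|P|_r\le C\|P\|_p$ for all $m$-homogeneous $P$, with $C$ independent of the number of variables.
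\end{theorem}

For general $(p,r)$ one is led to the following question.

\begin{problem}\label{problem}
Determine the order of growth, as $n\to\infty$, of
\[
A^m_{p,r}(n):=\sup\big\{|P|_r:\ P \text{ is $m$-homogeneous on } \C^n,\ \|P\|_p\le1\big\}.
\]
\end{problem}

Galicer, Mansilla and Muro \cite[Theorem 2.1]{GMM} answered it on six regions of parameters; see Theorem~\ref{main} below. Some cases had been treated for multilinear forms by Ara\'ujo and Pellegrino \cite{AP}. The proof in \cite{GMM} quotes four substantial results:
\begin{itemize}
\item Theorem~\ref{classical};
\item Bayart's estimates for random unimodular polynomials \cite{Bay};
\item the estimate of Galicer, Muro and Sevilla-Peris for Steiner polynomials \cite{GMS}, which rests on Pisier's entropy bound and Sch\"utt's entropy numbers;
\item R\"odl's theorem on large partial Steiner systems \cite{Rod}.
\end{itemize}
Recently Barbosa, N\'u\~nez-Alarc\'on, Raposo and Santos \cite{BNRS} found the power of $n$ in the region left open in \cite{GMM}, which we do not treat. Their sparse forms also give another route to the Steiner lower bound. They too quote the Hardy--Littlewood inequalities and the estimate for random forms with full support.

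The proof given here uses none of these results, nor polarization or Blei's inequality. Apart from H\"older's inequality and Parseval's identity, it needs only Cauchy's estimate, the three lines lemma and Hoeffding's inequality.

The main step is Proposition~\ref{upper}. Each variable is given a weight, essentially the $\ell_r$-mass of the terms that contain it, and each term is charged to its lightest variable. The terms charged to a variable of weight $t$ are few, because at most $1/t$ variables are that heavy. They also shrink by a controlled factor when the variables are rescaled by powers of their weights. These two facts reduce the estimate, for all $p$ and $r$ at once, to a mixed $(\ell_1,\ell_2)$ inequality of Littlewood's type.

The closest earlier argument that we know is due to Pellegrino and Teixeira \cite[Section 3]{PT}. They rescale the variables by essentially the same weights and use the same mixed inequality. For $p\ge2m$ they then deduce the Hardy--Littlewood inequality from that of Bohnenblust and Hille by an entropy computation, with the aim of getting good constants. Our contribution is the ordering step, which removes both the entropy and the appeal to Bohnenblust--Hille. It has precedents of its own: monomials are grouped by their last variable in \cite{BDFMS}, and Fournier \cite{Fou} used rearrangements to exploit mixed norms.

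For the lower bounds we keep the kinds of extremal polynomials used in \cite{GMM}, but estimate them directly. With the variables in $m$ separate blocks, a large enough Steiner system is given by the cyclic Latin hypercube $i_1+\dots+i_m\equiv0$. Its random signs are tested on indicator vectors only. This device is familiar from spectral graph theory \cite{BL}, and union bounds over boxes also appear in \cite{BNRS}. Much finer estimates for sparse random tensors exist \cite{Boe,ZZ}, but we do not need them.

Section~\ref{results} contains the statement, three auxiliary results and the proof.

\section{Main results}\label{results}

The symbol $X\ll Y$ means $X\le CY$ with $C$ depending only on the degree, and $X\sim Y$ means that $X\ll Y$ and $Y\ll X$. We put $a_+=\max\{a,0\}$ and $\partial_i=\partial/\partial z_i$.

\begin{theorem}[Galicer--Mansilla--Muro]\label{main}
Let $m,n\ge2$ and $1\le p,r\le\infty$. Then
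\[
\begin{cases}
A^m_{p,r}(n)\sim1
 &\text{on }(A):\ \frac12\le\frac1r\le\frac{m+1}{2m}-\frac1p
   \ \text{ or }\ \frac1r\le\min\{\frac12,1-\frac mp\},\\[4pt]
A^m_{p,r}(n)\sim n^{\frac mp+\frac1r-1}
 &\text{on }(B):\ \frac1{2m}\le\frac1p\le\frac1m
   \ \text{ and }\ 1-\frac mp\le\frac1r\le\frac12,\\[4pt]
A^m_{p,r}(n)\sim n^{m(\frac1p+\frac1r-\frac12)-\frac12}
 &\text{on }(C):\ \frac1p\le\frac12\le\frac1r
   \ \text{ and }\ \frac{m+1}{2m}\le\frac1p+\frac1r,\\[4pt]
A^m_{p,r}(n)\sim n^{\frac mr+\frac1p-1}
 &\text{on }(D):\ \frac12\le\frac1p
   \ \text{ and }\ 1-\frac1p\le\frac1r,\\[4pt]
A^m_{p,r}(n)\ll n^{\frac{m-1}r}
 &\text{on }(E):\ \frac12\le\frac1p\le1-\frac1r,\\[4pt]
A^m_{p,r}(n)\sim n^{\frac1r}
 &\text{on }(F):\ \frac1m\le\frac1p\le\frac1{m-1}
   \ \text{ and }\ \frac{m-1}p\le1-\frac1r.
\end{cases}
\]
The exponent on $(E)$ is optimal: there $A^m_{p,r}(n)\gg n^{\frac{m-1}r}(\log n)^{-m-\frac12}$.
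\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.72,font=\small]
\draw[fill=black!5]  (0,0)--(2,0)--(1,4)--(0,5)--cycle;
\draw[fill=black!20] (2,0)--(2,4)--(1,4)--cycle;
\draw[fill=black!12] (0,5)--(1,4)--(4,4)--(4,8)--(0,8)--cycle;
\draw[fill=black!5]  (4,4)--(8,0)--(8,8)--(4,8)--cycle;
\draw[fill=black!20] (4,0)--(8,0)--(4,4)--cycle;
\draw[fill=black!12] (2,0)--(2.667,0)--(2,2)--cycle;
\node at (0.7,2) {$A$};   \node at (1.6,3.3) {$B$};
\node at (2,6) {$C$};     \node at (6.2,5) {$D$};
\node at (5.2,1.3) {$E$}; \node at (2.25,0.4) {$F$};
\draw[dotted] (0,4)--(1,4);
\draw[->] (0,0)--(8.6,0) node[below] {$\frac1p$};
\draw[->] (0,0)--(0,8.6) node[left] {$\frac1r$};
\node[below] at (2,0) {$\frac1m$}; \node[below] at (4,0) {$\frac12$};
\node[left] at (0,4) {$\frac12$};  \node[left] at (0,5) {$\frac{m+1}{2m}$};
\end{tikzpicture}
\caption{The six regions of \cite{GMM}, drawn for $m=4$.}
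\end{figure}

\begin{remark}
The two pieces of $(C)$ listed in \cite{GMM} have been merged. The condition $\frac1r\le\frac12$ in $(B)$ is shown in the figure of \cite{GMM} and used in its proof, but is missing from the statement in the arXiv version. It is necessary: the points it excludes lie in $(C)$, where the exponent is strictly larger.
\end{remark}

We start with two known consequences of Cauchy's estimate, and include their proofs. The first is the freezing of a variable used in \cite{GMM}. The second is the mixed inequality, which appears with better constants in \cite{DFOOS,PT}.

\begin{lemma}\label{cauchy}
\leavevmode
\begin{enumerate}
\item[(i)] For $m\ge2$ we have $A^m_{p,r}(n)\le2^m\,n^{1/r}A^{m-1}_{p,r}(n)$.
\item[(ii)] Every $m$-homogeneous polynomial $P$ satisfies $\sum_{i=1}^n|\partial_iP|_2\le4^m\|P\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z,y\in B_{\ell_p^n}$, Cauchy's estimate for $\zeta\mapsto P(z+\zeta y)$ on $|\zeta|=1$ gives
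\begin{equation}\label{grad}
\Big|\sum_{i}y_i\,\partial_iP(z)\Big|\le2^m\|P\|_p.
\end{equation}

(i) Taking $y=e_i$ gives $\|\partial_iP\|_p\le2^m\|P\|_p$. Each coefficient of $P$ reappears in some $\partial_iP$, multiplied by a positive integer, so $|P|_r\le n^{1/r}\max_i|\partial_iP|_r$.

(ii) Let $R$ be $k$-homogeneous. A monomial of degree $2k$ has at most $4^k$ divisors, so Cauchy--Schwarz applied to each coefficient of $R^2$ gives $|R^2|_2^2\le4^k|R|_2^4$. By Parseval and H\"older, with respect to normalized measure on the torus $\T^n$,
\[
|R|_2^6=\Big(\int|R|^2\Big)^3\le\Big(\int|R|\Big)^2\int|R|^4\le4^k|R|_2^4\Big(\int|R|\Big)^2.
\]
Thus $|R|_2\le2^k\int|R|$. Apply this to each $\partial_iP$ and add. By \eqref{grad} with $p=\infty$, we have $\sum_i|\partial_iP|\le2^m\|P\|_\infty$ on $\T^n$, and the claim follows.
\end{proof}

The next result contains Theorem~\ref{classical}.

\begin{proposition}\label{upper}
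For all $m\ge1$ and $1\le p,r\le\infty$,
\[
A^m_{p,r}(n)\ll n^{\gamma_m},\qquad\text{where}\quad
\gamma_m:=\Big(\frac mp+\frac1r-1+(m-1)\Big(\frac1r-\frac12\Big)_+\Big)_+.
\]
\end{proposition}

\begin{proof}
We may assume $r<\infty$, since the constant will not depend on $r$. Put $\delta=(m-1)(\frac1r-\frac12)_+$. Let $P=\sum a_\alpha z^\alpha$ with $|P|_r=1$, and define the weights
\[
t_i:=\frac1{m+1}\Big(\frac1n+\sum_{\alpha:\,\alpha_i>0}|a_\alpha|^r\Big),\qquad 1\le i\le n.
\]
A monomial involves at most $m$ variables, so $\sum_it_i\le1$. Relabel the variables so that $t_1\ge\dots\ge t_n$. Then
\begin{equation}\label{weights}
i\le 1/t_i\le(m+1)n.
\end{equation}

Write $P=\sum_iP_i$, where $P_i$ collects the terms that contain $z_i$ and no later variable. Clearly $|P_i|_r^r\le(m+1)t_i$. Since $P_i$ has at most $i^{m-1}$ terms, we also have $|P_i|_r\le i^\delta|P_i|_2\le t_i^{-\delta}|P_i|_2$. Hence
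\begin{equation}\label{few}
|P_i|_r^r=|P_i|_r^{r-1}\,|P_i|_r\ll t_i^{1-\frac1r-\delta}\,|P_i|_2\ll n^{\gamma_m}\,t_i^{m/p}\,|P_i|_2.
\end{equation}
The last step uses \eqref{weights} and $\gamma_m=\big(\frac mp-(1-\frac1r-\delta)\big)_+$.

Now let $Q(w):=P(t_1^{1/p}w_1,\dots,t_n^{1/p}w_n)$. Since $\sum_it_i\le1$, we have $\|Q\|_\infty\le\|P\|_p$. A term of $P_i$ involves only variables of weight at least $t_i$, so in passing to $Q$ its coefficient is multiplied by at least $t_i^{m/p}$. That term contains the $i$-th variable, so it survives in $\partial_iQ$. Therefore $t_i^{m/p}|P_i|_2\le|\partial_iQ|_2$. Summing \eqref{few} and applying Lemma~\ref{cauchy}(ii),
\[
1=\sum_i|P_i|_r^r\ll n^{\gamma_m}\sum_i|\partial_iQ|_2\ll n^{\gamma_m}\|Q\|_\infty\le n^{\gamma_m}\|P\|_p.\qedhere
\]
\end{proof}

We turn to the examples. Given a nonempty set $S\subset\{1,\dots,N\}^m$ and signs $\varepsilon_{\mathbf i}=\pm1$, consider the $m$-linear form
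\[
T(x^1,\dots,x^m)=\sum_{\mathbf i\in S}\varepsilon_{\mathbf i}\,x^1_{i_1}\cdots x^m_{i_m},
\]
and let $\|T\|_p$ be the supremum of $|T|$ over $x^1,\dots,x^m\in B_{\ell_p^N}$. As in \cite{GMS}, other exponents are reached from $p=2$:
\begin{equation}\label{otherp}
\|T\|_p\le N^{m(\frac12-\frac1p)}\|T\|_2\quad(p\ge2),\qquad\qquad
\|T\|_p\le\|T\|_2^{2/p'}\quad(p\le2).
\end{equation}
The first bound is H\"older's inequality. The second is the Riesz--Thorin argument. Fix $x^1,\dots,x^m\in B_{\ell_p^N}$, replace each nonzero coordinate $c$ by $c\,|c|^{p(1-\zeta/2)-1}$, and let $F(\zeta)$ be the resulting value of $T$. Then $F$ is entire and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. We have $|F|\le\|T\|_1=1$ on its left edge and $|F|\le\|T\|_2$ on its right edge. Since $F(2/p')=T(x^1,\dots,x^m)$, the three lines lemma gives the bound.

Part (a) of the next lemma is a standard estimate of Kahane--Salem--Zygmund type (see \cite{Boas,Bay}), with the usual proof by nets.

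\begin{lemma}\label{signs}
Let $m,N\ge2$.
\begin{enumerate}
\item[(a)] If $S=\{1,\dots,N\}^m$, there are signs with $\|T\|_2\ll\sqrt N$.
\item[(b)] If $S=\{\mathbf i:\ i_1+\dots+i_m\equiv0 \pmod N\}$, there are signs with $\|T\|_2\ll(\log N)^{m+\frac12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly. For real vectors $u=(u^1,\dots,u^m)$, Hoeffding's inequality states that
\begin{equation}\label{hoeffding}
\mathbb P\big(|T(u)|>\lambda\big)\le2e^{-\lambda^2/(2\sigma^2)}
\qquad\text{whenever}\quad\sum_{\mathbf i\in S}(u^1_{i_1}\cdots u^m_{i_m})^2\le\sigma^2.
\end{equation}
We test $T$ on a finite set $V\subset\mathbb R^N$. Suppose that every nonnegative vector of $B_{\ell_2^N}$ is a linear combination of elements of $V$, with nonnegative coefficients of sum at most $K$. Splitting real and imaginary parts into positive and negative parts, we get by multilinearity
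\begin{equation}\label{test}
\|T\|_2\le(4K)^m\max_{u\in V^m}|T(u)|.
\end{equation}

(a) Let $V$ be a maximal $\frac12$-separated subset of the real Euclidean unit ball. Comparing volumes gives $|V|\le5^N$. By successive approximation every point of that ball equals $\sum_{k\ge0}2^{-k}v_k$ with $v_k\in V$, so $K=2$ works. On $V^m$ we may take $\sigma=1$. For $\lambda=3\sqrt{mN}$, the probability that $\max_{V^m}|T|>\lambda$ is at most $2\cdot5^{mN}e^{-9mN/2}<1$. Now use \eqref{test}.

(b) Let $V$ consist of the vectors $|I|^{-1/2}\mathbf 1_I$ with $\emptyset\ne I\subset\{1,\dots,N\}$. A nonnegative $x\in B_{\ell_2^N}$ equals $\int_0^1\mathbf 1_{\{i:\,x_i>s\}}\,ds$, and $|\{i:x_i>s\}|\le\min\{N,s^{-2}\}$. So we may take
\[
K=\int_0^1\min\{\sqrt N,1/s\}\,ds=1+\tfrac12\log N.
\]
Let $u\in V^m$ have supports $I_1,\dots,I_m$, the largest of size $k$. Any $m-1$ coordinates of a point of $S$ determine the remaining one, so the box $I_1\times\dots\times I_m$ contains at most $|I_1|\cdots|I_m|/k$ points of $S$. Thus \eqref{hoeffding} applies with $\sigma^2=1/k$. For a given $k$ there are at most $N^{mk}$ such $u$, because each $I_j$ is the range of a map $\{1,\dots,k\}\to\{1,\dots,N\}$. For $\lambda^2=2(m+2)\log N$, the probability that $\max_{V^m}|T|>\lambda$ is therefore at most
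\[
\sum_{k\ge1}2N^{mk}N^{-(m+2)k}=\frac2{N^2-1}<1.
\]
Again \eqref{test} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying Lemma~\ref{cauchy}(i) $m-k$ times and then Proposition~\ref{upper} in degree $k$, we get
\begin{equation}\label{U}
A^m_{p,r}(n)\ll n^{\frac{m-k}r+\gamma_k}\qquad(1\le k\le m).
\end{equation}
Note that $\gamma_k=(\frac kp+\frac1r-1)_+$ if $r\ge2$ or $k=1$, and $\gamma_k=k(\frac1p+\frac1r-\frac{k+1}{2k})_+$ if $r\le2$.

The polynomial $z_1^m$ shows that $A^m_{p,r}(n)\ge1$, so for the lower bounds we may assume $n\ge2m$. The polynomial $z_1^m+\dots+z_n^m$ gives
\begin{equation}\label{L1}
A^m_{p,r}(n)\ge n^{\frac1r-(1-\frac mp)_+}.
\end{equation}
Finally let $N=\lfloor n/m\rfloor\sim n$. Evaluating a form $T$ as above on $m$ disjoint blocks of $N$ coordinates of $z\in\C^n$ produces a polynomial with $|S|$ coefficients $\pm1$, bounded by $\|T\|_p$ on $B_{\ell_p^n}$. Hence
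\begin{equation}\label{L2}
A^m_{p,r}(n)\ge|S|^{1/r}/\|T\|_p.
\end{equation}

$\bullet\ (A)$: Here $\gamma_m=0$. Use \eqref{U} with $k=m$, and $A^m_{p,r}(n)\ge1$.

$\bullet\ (B)$: Here $\gamma_m=\frac mp+\frac1r-1$. Since $p\ge m$, this is also the exponent in \eqref{L1}.

$\bullet\ (C)$: Here $\gamma_m=m(\frac1p+\frac1r-\frac12)-\frac12$. By \eqref{otherp}, the form of Lemma~\ref{signs}(a) has $\|T\|_p\ll n^{m(\frac12-\frac1p)+\frac12}$. As $|S|=N^m$, \eqref{L2} gives the matching lower bound.

$\bullet\ (D)$: Here $\gamma_1=\frac1p+\frac1r-1$, and \eqref{U} with $k=1$ is the upper bound. By \eqref{otherp}, the same form has $\|T\|_p\ll n^{1-\frac1p}$, and \eqref{L2} is the lower bound.

$\bullet\ (E)$: Here $\gamma_1=0$, and \eqref{U} with $k=1$ is the upper bound. The form of Lemma~\ref{signs}(b) has $|S|=N^{m-1}$ and $\|T\|_p\le\|T\|_2\ll(\log n)^{m+\frac12}$, so \eqref{L2} gives the stated lower bound.

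$\bullet\ (F)$: Here $\frac1r\le1-\frac{m-1}p\le\frac1m\le\frac12$, so $\gamma_{m-1}=0$, and \eqref{U} with $k=m-1$ is the upper bound. Since $p\le m$, the lower bound is \eqref{L1}.
\end{proof}

\begin{remark}
On $(E)$ the theorem of \cite{GMM} asserts only that the power of $n$ is optimal. The proof given there loses a smaller logarithmic factor than ours, namely $(\log n)^{3/p'}$. We have not tried to optimize this factor, or the dependence of the constants on $m$.
\end{remark}

\end{document}
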